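\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Transitive polynomials on finite and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. A polynomial on $G$ is a map given by a word in one variable with constants from $G$, and it is called \emph{transitive} if it permutes $G$ in a single cycle. V.~S.~Anashin (1982) determined the solvable groups having a transitive polynomial. We solve the problem for all finite groups: $G$ has a transitive polynomial exactly when
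\begin{enumerate}[(1)]
\item $|K\cap L|=\gcd(|K|,|L|)$ for all normal subgroups $K$ and $L$, and
\item every non-cyclic abelian normal section $K/L$ of prime power order has order $4$ and satisfies $|G:K|\equiv 2\pmod 4$.
\end{enumerate}
We also solve it with arbitrary operators and any number of variables, and we characterize the virtually prosolvable profinite groups having an ergodic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A \emph{polynomial} on $G$ is a map of the shape
\[ G\longrightarrow G;\quad x\mapsto g_0x^{e_1}g_1\cdots x^{e_k}g_k\qquad(g_i\in G,\ e_i\in\ZZ),\]
and it is \emph{transitive} if it permutes the elements of $G$ in a single cycle. For cyclic $G$, the transitive polynomials are the linear congruential generators of full period \cite{HD}. The problem of describing the finite groups that have a transitive polynomial goes back to Anashin \cite{A82}. It is the motivation for the ergodic theory of profinite groups developed in \cite{A09} and \cite[Chapter 7]{AK}.

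Two families of examples are well known.

\begin{prop}\label{Z prop}
If $G=\langle a\rangle\rtimes\langle b\rangle$, where $a$ and $b$ have coprime orders, then $x\mapsto axb$ is transitive.
\end{prop}
\begin{proof}
The $k$th iterate sends $1$ to $a^kb^k$, which is trivial only when $|G|$ divides $k$. This is the fixed point free pair construction of \cite{BC}, as used in \cite[Proposition 1.3]{Tsang}.
\end{proof}

\begin{prop}\label{MR prop}
On a finite non-abelian simple group, every map is a polynomial. In particular, there is a transitive one.
\end{prop}
\begin{proof}See \cite{MR}.\end{proof}

Anashin \cite{A82} classified the \emph{solvable} groups having a transitive polynomial, allowing operators as well (see also \cite{A09,AK}). The corresponding question for affine maps $x\mapsto a\alpha(x)$ with $\alpha\in\Aut(G)$ was answered by Tsang \cite{Tsang}, and there only metabelian groups occur. For polynomials, Proposition \ref{MR prop} shows that solvability is a real restriction. To our knowledge, the non-solvable case has remained open. We settle it as follows.

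\begin{thm}\label{main thm}
A finite group $G$ has a transitive polynomial if and only if both of the following hold.
\begin{enumerate}[$(1)$]
\item We have $|K\cap L|=\gcd(|K|,|L|)$ for all normal subgroups $K,L$ of $G$.
\item If $L\leq K$ are normal subgroups of $G$ and $K/L$ is a non-cyclic abelian group of prime power order, then $|K/L|=4$ and $|G:K|\equiv2\pmod 4$.
\end{enumerate}
\end{thm}

Neither condition implies the other, as $A_4$ and $A_5\times C_2$ show.

\begin{cor}\label{examples}
The following hold for finite groups.
\begin{enumerate}[$(a)$]
\item A quasisimple group has a transitive polynomial if and only if its center is cyclic.
\item If $G$ has a unique minimal normal subgroup $A$, and $A$ is non-abelian, then $G$ has a transitive polynomial if and only if $G/A$ has one.
\item For $m\geq2$, the group $\GL_m(q)$ has a transitive polynomial if and only if $q-1$ divides $m$.
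\end{enumerate}
\end{cor}
\begin{proof}
Part (a) holds because all proper normal subgroups are central, and (b) holds because all non-trivial normal subgroups contain $A$. In (c), the groups $\GL_2(2)$ and $\GL_2(3)$ satisfy (1) and (2) by inspection. Otherwise every normal subgroup lies in the center $Z$ or contains $S=\SL_m(q)$. Since $|Z|=q-1$ divides $|S|$, condition (1) forces $Z\leq S$, that is $q-1\mid m$. Conversely, if $Z\leq S$, then (1) and (2) hold because $Z$ and $\GL_m(q)/S$ are cyclic.
\end{proof}

We shall prove Theorem \ref{main thm} in the setting of groups with operators. Let $\Omega$ be any set of endomorphisms of $G$. The \emph{polynomials} in $n$ variables are now the maps $G^n\to G$ obtained from constants and coordinate projections by taking pointwise products and applying elements of $\Omega$. A \emph{polynomial map} on $G^n$ is an $n$-tuple of these. We take $n=1$ unless stated otherwise.

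An \emph{ideal} is an $\Omega$-invariant normal subgroup, and a \emph{section} is a quotient $K/L$ of ideals. For an abelian section $V$, write $C(V)$ for the largest ideal that centralizes $V$. Write $R(V)$ for the subring of $\End(V)$ generated by $\Omega$ and the conjugations by elements of $G$. Consider the conditions:
\begin{enumerate}[(C1)]
\item We have $|K\cap L|=\gcd(|K|,|L|)$ for all ideals $K,L$.
\item Every non-cyclic abelian section $V=K/L$ of prime power order is a Klein four-group such that $|C(V):K|$ is odd and $R(V)$ contains a unit of order $2$.
\end{enumerate}

\begin{thm}\label{op thm}
Let $G$ be a finite group with any set of operators.
\begin{enumerate}[$(a)$]
\item There is a transitive polynomial on $G$ if and only if \textup{(C1)} and \textup{(C2)} hold.
\item In that case, for every ideal $K$, each transitive polynomial on $G/K$ is induced by a transitive polynomial on $G$.
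\item Let $n\geq2$. There is a transitive polynomial map on $G^n$ if and only if the ideals form a chain $G=G_0>\cdots>G_k=1$ in which every factor $G_i/G_{i+1}$ is non-abelian, except that $G_0/G_1$ may have order $2$ when $n=2$.
\end{enumerate}
\end{thm}

For solvable groups, parts (a) and (c) express Anashin's classification as a criterion, and our proof of necessity uses arguments of the same kind as his. The main new ingredient is the lifting property (b), which also gives sufficiency.

Finally, let $G$ be a profinite group without operators. A uniform limit of polynomials is \emph{ergodic} if it induces a single cycle on $G/N$ for every open normal subgroup $N$. This amounts to preserving Haar measure and being ergodic for it (see \cite{A09,AK}).

\begin{thm}\label{pro thm}
For a profinite group $G$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item Some uniform limit of polynomials on $G$ is ergodic.
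\item Every finite continuous quotient of $G$ satisfies $(1)$ and $(2)$.
\end{enumerate}
If $G$ is virtually prosolvable, then they are also equivalent to:
\begin{enumerate}[$(a)$]\setcounter{enumi}{2}
\item Some polynomial on $G$ is ergodic.
\end{enumerate}
\end{thm}

\begin{remark}
We do not decide whether (c) can hold for a profinite group that is not virtually prosolvable.
\end{remark}

\section{Methods to study transitivity}

In Sections 2 to 4, the group $G$ is finite and has a fixed set $\Omega$ of operators. The polynomials form a group $\Pol(G)$ under pointwise multiplication, and they are closed under composition. We write $f^e$ for pointwise powers and $f^{\circ i}$ for iterates. For each ideal $K$, reduction gives a surjective homomorphism $\Pol(G)\to\Pol(G/K)$, and we call preimages \emph{lifts}. A transitive polynomial is transitive on every $G/K$. Conditions (C1) and (C2) also pass to $G/K$.

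A \emph{chief factor} is a non-trivial section $K/L$ with no ideal strictly between $L$ and $K$. Verbal subgroups of ideals are ideals, so a chief factor is perfect or elementary abelian. Two abelian sections are \emph{equivalent} if there is an isomorphism between them commuting with $G$ and $\Omega$. When computing inside an abelian section, we often write it additively. The Schur--Zassenhaus theorem gives the following.

\begin{lem}\label{split}
If an ideal $N$ has a Sylow $p$-subgroup $P$ that is central in $N$, then $N=P\times O$, where $O$ is the set of $p'$-elements of $N$. In particular, $O$ is an ideal.
\end{lem}

\subsection{Derivatives and return maps}

Let $A$ be an abelian ideal, put $C=C(A)$ and $R=R(A)$, and let $\gamma(g)\in R$ denote $a\mapsto gag^{-1}$. For $f\in\Pol(G)$ and $g\in G$, there is a \emph{derivative} $\partial f(g)\in R$ such that
\[ f(ag)=(\partial f(g)a)\cdot f(g)\quad\mbox{for all }a\in A\]
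(compare \cite{A09}). Indeed, it is $0$ for constants and $1$ for the identity map, and
\begin{equation}\label{rules}
\partial(f_1f_2)(g)=\partial f_1(g)+\gamma(f_1(g))\,\partial f_2(g),\qquad \partial(\omega\circ f)(g)=\omega\,\partial f(g).
\end{equation}
These rules show that $\partial f(g)$ depends only on $gC$. Derivatives on an abelian section $K/L$ are defined by working in $G/L$. By \eqref{rules}, they agree on equivalent sections.

The next lemma splits a cycle into a cycle on a quotient and a cycle on a subgroup. For affine maps, compare \cite[Proposition 2.2]{Tsang}.

\begin{lem}\label{return}
Let $f$ be transitive on $G/A$. Put $m=|G:A|$ and $g_i=f^{\circ i}(1)$. Then $f^{\circ m}$ restricts to the \emph{return map}
\[ A\longrightarrow A;\quad a\mapsto Da+g_m,\quad\mbox{where }D=\partial f(g_{m-1})\cdots\partial f(g_0).\]
\begin{enumerate}[$(a)$]
\item The polynomial $f$ is transitive if and only if its return map is.
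\item If $K$ is an ideal with $A\leq K\leq C$, and $l=|G:K|$, then $D=E^{|K:A|}$ for $E=\partial f(g_{l-1})\cdots\partial f(g_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, $f^{\circ i}(a)=(\partial f(g_{i-1})\cdots\partial f(g_0)a)\cdot g_i$, which gives the formula. We have $g_i\in A$ exactly when $m$ divides $i$. So $1$ has period $|G|$ under $f$ exactly when it has period $|A|$ under the return map, proving (a). Part (b) holds because the cosets $g_iK$, and hence the elements $\partial f(g_i)$, repeat with period $l$.
\end{proof}

The following facts are known. Part (a) follows from \cite{Kohl,Byott}, see \cite[Propositions 1.1 and 1.2]{Tsang}, and (c) is contained in \cite{HD}. We include a short proof.

\begin{lem}\label{affine}
Let $V$ be a finite abelian $p$-group, and let $T(v)=Dv+c$ with $D\in\End(V)$ and $c\in V$.
\begin{enumerate}[$(a)$]
\item If $T$ is transitive, then $V$ is cyclic or a Klein four-group.
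\item If $V$ is a Klein four-group, then $T$ is transitive if and only if $D$ has order $2$ and $Dc\neq c$.
\item If $|V|=p$, then $T$ is transitive if and only if $D=1$ and $c\neq0$. If $V$ is cyclic of order $p^2$ and $T$ is transitive on $V/pV$, then $T$ is transitive provided that $p$ is odd or $D=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $T^{\circ k}(0)=(1+D+\cdots+D^{k-1})c$. If $T$ is transitive, then $D$ has $p$-power order, so $\nu=D-1$ is nilpotent. Parts (b) and (c) follow by direct calculation.

Suppose that (a) fails. Take a $D$-invariant series through $pV$ with factors of order $p$. Passing to a quotient, we may assume that $V\simeq C_p\times C_p$ with $p$ odd, or that $V$ is non-cyclic of order $8$. In the first case $\nu^2=0$, so $T^{\circ p}(0)=\nu^{p-1}c=0$. In the second case $\nu^3=0$, while $|2V|\leq2$ gives $2\nu=0$ and $4V=0$. Hence $T^{\circ4}(0)=(4+6\nu+4\nu^2+\nu^3)c=0$. Both contradict transitivity.
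\end{proof}

\subsection{Interpolation}

We next construct polynomials with values in a minimal ideal. Results of this type are standard (see \cite{AI} for example), and the first proof is the commutator argument behind Proposition \ref{MR prop}. For $g,h\in G$, put
\[ J(g,h)=\{v(g): v\in\Pol(G),\ v(h)=1\}.\]
This is an ideal, and it contains $gh^{-1}$.

\begin{lem}\label{nonab}
If $G$ has a unique minimal ideal $A$, and $A$ is non-abelian, then every map $G\to A$ is a polynomial.
\end{lem}
\begin{proof}
Fix $g\in G$. For $Y\subseteq G\setminus\{g\}$, let $I_Y$ be the group of values at $g$ of the polynomials $G\to A$ that are trivial on $Y$. Then $I_\emptyset=A$. If $I_Y=A$ and $h\neq g$, then taking commutators of polynomials gives
\[ I_{Y\cup\{h\}}\supseteq[A,J(g,h)]\supseteq[A,A]=A.\]
Thus every map $G\to A$ supported at one point is a polynomial. These maps generate all maps $G\to A$.
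\end{proof}

\begin{lem}\label{ab}
Let $A$ be an abelian minimal ideal. Put $C=C(A)$ and $R=R(A)$, and let $r:G/C\to R$ be any map.
\begin{enumerate}[$(a)$]
\item If $u:G\to A$ is a polynomial, then so is $x\mapsto r(xC)u(x)$.
\item If $A$ is not equivalent to any chief factor of $G/A$, then there is a polynomial $u:G\to A$ with $\partial u(g)=r(gC)$ for all $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of (a)]
The finite ring $R$ has the faithful simple module $A$, so it is a matrix ring over a field. The maps $r$ for which (a) holds for all $u$ form a subring $S$ of $R^{G/C}$. It contains the constant maps, and also $xC\mapsto\gamma(v(x))$ for every $v\in\Pol(G)$.

Let $gC\neq hC$. The ideal $J(g,h)$ is not contained in $C$, so it does not centralize $A$. Choose $v$ with $v(h)=1$ and $\gamma(v(g))\neq1$. Then $\gamma\circ v-1\in S$ shows that the two-sided ideal
\[ \{s(gC): s\in S,\ s(hC)=0\}\]
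of $R$ is non-zero, whence it contains $1$. Taking a product over all $hC\neq gC$, we see that $S$ contains the characteristic function of $gC$. Thus $S=R^{G/C}$.
\end{proof}
\begin{proof}[Proof of (b)]
Let $P$ be the group of polynomials fixing $1$, and let $U$ be the normal subgroup of those with values in $A$. The group $G$ acts on both by pointwise conjugation, and $\Omega$ acts by composition. The quotient $P/U$ embeds in a direct power of $G/A$, compatibly with these operators. This power has an invariant normal series whose factors are chief factors of $G/A$, and a chief factor has no proper non-trivial invariant subgroup. Intersecting the series with $P/U$, we see that every composition factor of $P/U$, as a group with operators, is a chief factor of $G/A$.

For $1\neq a\in A$, evaluation at $a$ is a homomorphism from $P$ onto $A$ that respects the operators. By hypothesis and the Jordan--H\"older theorem, it does not factor through $P/U$. So $\partial u(1)a=u(a)$ is non-trivial for some $u\in U$. The left ideal $\{\partial u(1):u\in U\}$ of the matrix ring $R$ therefore annihilates no non-zero element of $A$, and so it equals $R$.

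Choose $u_0\in U$ with $\partial u_0(1)=1$. Then $x\mapsto u_0(xg^{-1})$ has derivative $1$ at $g$. By (a), we may multiply it by the map that equals $r(gC)$ on $gC$ and $0$ elsewhere. The sum of these polynomials, one for each coset $gC$, is the required $u$.
\end{proof}

\begin{cor}\label{selfc}
Let $A$ be an abelian minimal ideal with $C(A)=A$, and let $t_i$ be coset representatives for $A$. For any $r_i\in R(A)$ and $c_i\in A$, the map $G\to A$ given by $at_i\mapsto r_ia+c_i$ is a polynomial.
\end{cor}
\begin{proof}
If $A$ were equivalent to a chief factor $K/L$ of $G/A$, then $K$ would centralize $A$, contrary to $C(A)=A$. So Lemma \ref{ab}(b) lets us prescribe the $r_i$. Lemma \ref{ab}(a), applied to constants, shows that every map $G\to A$ which is constant on the cosets of $A$ is a polynomial. This lets us prescribe the $c_i$.
\end{proof}

\subsection{Ideals of coprime orders}

\begin{lem}\label{glue}
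Let $A$ and $B$ be ideals of coprime orders.
\begin{enumerate}[$(a)$]
\item A polynomial that is transitive on $G/A$ and $G/B$ is transitive on $G$.
\item Let $f_1,f_2\in\Pol(G)$ agree on $G/AB$. Choose $e$ with $e\equiv1\pmod{|A|}$ and $e\equiv0\pmod{|B|}$. Then $f_1(f_1^{-1}f_2)^e$ agrees with $f_1$ on $G/A$ and with $f_2$ on $G/B$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the polynomial is injective because $A\cap B=1$. Each of its cycles has length divisible by $\mathrm{lcm}(|G:A|,|G:B|)=|G|$. In (b), the map $f_1^{-1}f_2$ takes values in $A\times B$, and its $e$th power is its $A$-component.
\end{proof}

\section{Necessary conditions}

\begin{prop}\label{necessary}
If $G$ has a transitive polynomial $f$, then \textup{(C1)} and \textup{(C2)} hold.
\end{prop}
\begin{proof}
Let $K,L$ be ideals, and put
\[ l=\mathrm{lcm}(|G:K|,|G:L|)=|G|/\gcd(|K|,|L|).\]
Then $f^{\circ l}$ induces the identity on $G/K$ and $G/L$, and hence on $G/(K\cap L)$. It follows that $|G:K\cap L|$ divides $l$. So $\gcd(|K|,|L|)$ divides $|K\cap L|$, and the reverse divisibility is clear.

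Next, let $V=K/L$ be a non-cyclic abelian section of prime power order. Working in $G/L$, the return map on $V$ is transitive. By Lemma \ref{affine}, $V$ is a Klein four-group and the linear part $D\in R(V)$ has order $2$. By Lemma \ref{return}(b), we have $D=E^{|C(V):K|}$ for some $E\in\Aut(V)\simeq S_3$. Squares in $S_3$ have odd order, so $|C(V):K|$ is odd.
\end{proof}

\section{Groups with a unique minimal ideal}\label{mono sec}

\begin{assumption}
In this section, $G$ satisfies (C1) and (C2) and has a unique minimal ideal $A$. We fix a transitive polynomial $\overline f$ on $G/A$, and put $m=|G:A|$. By a lift, we mean a lift of $\overline f$.
\end{assumption}

The lemmas below together prove:

\begin{prop}\label{mono}
There is a transitive lift.
\end{prop}

\subsection{Non-abelian and self-centralizing ideals}

\begin{lem}\label{easy}
If $A$ is non-abelian, or if $A$ is abelian with $C(A)=A$, then there is a transitive lift.
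\end{lem}
\begin{proof}
Let $f$ be any lift, and put $t_i=f^{\circ i}(1)$ for $0\leq i<m$. Given a transitive permutation $T$ of $A$, define
\[ F(at_i)=at_{i+1}\ \ (i<m-1),\qquad F(at_{m-1})=T(a)\qquad(a\in A).\]
Then $F$ is a single cycle on $G$ inducing $\overline f$. It suffices to make the pointwise quotient $Ff^{-1}:G\to A$ a polynomial. For non-abelian $A$, this is automatic by Lemma \ref{nonab}. For abelian $A$, by (C2) and Lemma \ref{affine}, we may take $T$ to be affine with linear part in $R(A)$. Then $Ff^{-1}$ has the form described in Corollary \ref{selfc}.
\end{proof}

\subsection{Correcting the return map}

For the rest of this section, let $A$ be an abelian $p$-group with $C=C(A)\neq A$. Let $B/A$ be a minimal ideal of $G/A$ with $B\leq C$. Note that $A$ is central in $B$.

\begin{lem}\label{structure}
If $N$ is an ideal with $A<N\leq C$, then $p$ divides $|N:A|$. Moreover, $|A|=p$, and $B/A$ is the only minimal ideal of $G/A$ contained in $C/A$.
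\end{lem}
\begin{proof}
If $p\nmid|N:A|$, then Lemma \ref{split} gives a non-trivial ideal of order prime to $p$. This cannot contain $A$, a contradiction. In particular, $p$ divides $|C:A|$. Hence $A$ is cyclic by (C2), and so $|A|=p$. Two distinct minimal ideals of $G/A$ have coprime orders by (C1), which gives the last claim.
\end{proof}

Thus $R(A)=\FF_p$. By a \emph{switch}, we mean a polynomial $\delta:G\to A$ that is constant on each coset of $A$ and is non-trivial on exactly one coset or, if $p=2$, on an odd number of cosets.

\begin{lem}\label{translation}
The following hold.
\begin{enumerate}[$(a)$]
\item There is a lift whose return map on $A$ is a translation.
\item If $f$ is such a lift and $\delta$ is a switch, then $f$ or $\delta f$ is transitive.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of (a)]
Let $f$ be any lift. Suppose first that $A$ is equivalent to a chief factor $K/L$ of $G/A$. Then $K\leq C$, and $f$ has the same derivative on $A$ as on $K/L$. So the element $E$ in Lemma \ref{return}(b) is the linear part of the return map on $K/L$. That map is transitive because $f$ is transitive on $G/L$. Hence $E=1$ by Lemma \ref{affine}(c), and so $D=1$.

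Otherwise, Lemma \ref{ab}(b) gives a polynomial $u:G\to A$ with $\partial u=1-\partial f$. By \eqref{rules}, the lift $uf$ has derivative $1$ everywhere.
\end{proof}
\begin{proof}[Proof of (b)]
Use the notation of Lemma \ref{return}. Since $D=1$, all $\partial f(g_i)$ are non-zero. We have
\[ (\delta f)(ag_i)=\bigl(\delta(g_i)+\partial f(g_i)a\bigr)\cdot g_{i+1}.\]
So the return map of $\delta f$ is the translation by
\[ g_m+\sum_{i=0}^{m-1}w_i\,\delta(g_i),\quad\mbox{where }w_i=\partial f(g_{m-1})\cdots\partial f(g_{i+1})\in\FF_p^\times.\]
The sum over $i$ is non-zero by the definition of a switch. Thus at least one of the two return maps is a non-trivial translation, and Lemma \ref{return}(a) applies.
\end{proof}

\subsection{The factor $B/A$}

If $B/A$ is abelian, then it is a $p$-group by Lemma \ref{structure}. By (C2), it is then a Klein four-group or has order $p$. We treat the possibilities in turn.

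\begin{lem}\label{perfect}
If $B/A$ is non-abelian, then it is the only minimal ideal of $G/A$, and there is a switch.
\end{lem}
\begin{proof}
The non-trivial ideal $B'$ contains $A$ and maps onto $B/A$, so $B$ is perfect. If $N/A$ is another minimal ideal, then $[N,B]\leq A\leq Z(B)$. The three subgroups lemma gives $[N,B]=[N,B']=1$. Hence $N\leq C$, contrary to Lemma \ref{structure}.

We may now apply Lemma \ref{nonab} to $G/A$. For each $b\in B$, it gives a polynomial $u_b$ on $G$ that maps $A$ into $bA$ and $G\setminus A$ into $A$. Since $A$ is central in $B$, the commutator $[u_b,u_{b'}]$ equals $[b,b']$ on $A$ and $1$ elsewhere. As $B$ is perfect, for every $b\in B$ the map
\begin{equation}\label{delta}
\delta_b(x)=b\ \ (x\in A),\qquad\delta_b(x)=1\ \ (x\notin A)
\end{equation}
is a polynomial. It is a switch when $1\neq b\in A$.
\end{proof}

\begin{lem}\label{klein}
If $B/A$ is a Klein four-group, then $C(B/A)=B$, and there is a switch.
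\end{lem}
\begin{proof}
Here $p=2$, so $C=G$. By (C2), the index $|C(B/A):B|$ is odd. If it exceeds $1$, then Lemma \ref{split} gives a non-trivial ideal of $G/A$ of odd order, contrary to Lemma \ref{structure}. So $C(B/A)=B$.

By Corollary \ref{selfc} applied to $G/A$, there is a polynomial $u$ on $G$ with
\begin{equation}\label{u}
u(x)\in xA\ \ (x\in B),\qquad u(x)\in A\ \ (x\notin B).
\end{equation}
The group $B$ is non-cyclic of order $8$, so it is non-abelian by (C2). Thus it is dihedral or quaternion, with center $A$. The polynomial $u^2$ equals $x^2$ on $B$ and $1$ elsewhere. It is constant on the cosets of $A$ and non-trivial on one or three of them, so it is a switch.
\end{proof}

If $|B/A|=p$, then $B$ is abelian of order $p^2$, and we may consider return maps on $B$.

\begin{lem}\label{auto}
Suppose that $|B/A|=p$, and that $p$ is odd or $|C(B):B|$ is even. Then every lift is transitive.
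\end{lem}
\begin{proof}
By (C2), the group $B$ is cyclic. The return map on $B$ of any lift is transitive on $B/A=B/pB$, so its linear part $D$ is congruent to $1$ modulo $p$. If $p=2$, then $D$ is also a square in $\ZZ/4\ZZ$ by Lemma \ref{return}(b), and so $D=1$. Now use Lemmas \ref{affine}(c) and \ref{return}(a).
\end{proof}

\begin{lem}\label{small}
Suppose that $p=|B/A|=2$ and that $|C(B):B|$ is odd. Then $C(B)=B$, the order of $G$ is $4$, $8$ or $16$, and there is a transitive lift.
\end{lem}
\begin{proof}
Lemma \ref{split} and the uniqueness of $A$ give $C(B)=B$. The automorphisms of $B$ preserving $A$ form a group of order $2$. So the ideal generated by all squares in $G$ centralizes $B$, and $G/B$ is an elementary abelian $2$-group. It has order at most $4$ by (C2).

If $|G|=4$, then $G=B$. By (C2) and Lemma \ref{affine}, there is a transitive affine map on $G$ with linear part in $R(B)$. It is a polynomial, and it is a lift because $G/A$ has only one transitive permutation.

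If $|G|=8$, then $G$ is non-abelian since $C(B)\neq G$. As in the previous construction with a group of order $8$, the polynomial $x\mapsto x^2$ is a switch. So Lemma \ref{translation} applies.

Let $|G|=16$. Then $G/G'$ is non-cyclic, so it has order $4$ by (C2), and $G'=B$. By Taussky's theorem \cite[Satz III.11.9]{Huppert}, a non-abelian $2$-group with abelianization of order $4$ is dihedral, semidihedral or generalized quaternion. Hence $B$ is cyclic and $R(B)=\ZZ/4\ZZ$.

Consider the maps $G\to\ZZ/4\ZZ$ that are the sum of a constant and a homomorphism into $2\ZZ/4\ZZ$. They form a ring. This ring contains $\gamma\circ v$ for every polynomial $v$, because $v$ is affine on $G/G'$ and the action $\gamma$ on $B$ takes values in $\{\pm1\}$. By \eqref{rules}, it contains all derivatives on $B$. So for any lift $f$, the derivative $\partial f$ takes each of its values on two or four of the cosets of $B$. The linear part $D$ of the return map on $B$ is therefore a square. It is odd because $f$ is transitive on $G/A$. Thus $D=1$, and $f$ is transitive by Lemmas \ref{affine}(c) and \ref{return}(a).
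\end{proof}

In view of Lemma \ref{translation}, this completes the proof of Proposition \ref{mono}.

\section{Proofs of Theorems \ref{main thm} and \ref{op thm}}\label{proof sec}

\begin{proof}[Proof of Theorem \ref{op thm}(a),(b)]
Necessity in (a) is Proposition \ref{necessary}. Assuming (C1) and (C2), we prove the lifting property (b) by induction on $|G|$. Sufficiency in (a) is the case $K=G$.

We may suppose that $K\neq1$. Let $A\leq K$ be a minimal ideal. By induction applied to $G/A$, we may assume that $K=A$. Let $f_1\in\Pol(G)$ be transitive on $G/A$. If $A$ is the only minimal ideal, then Proposition \ref{mono} applies. Otherwise let $B$ be another one, so that $\gcd(|A|,|B|)=1$ by (C1). By induction applied to $G/B$, there is $f_2\in\Pol(G)$ that is transitive on $G/B$ and agrees with $f_1$ on $G/AB$. Lemma \ref{glue} now gives a transitive polynomial that agrees with $f_1$ on $G/A$.
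\end{proof}

\begin{proof}[Proof of Theorem \ref{op thm}(c)]
Let $\Omega$ act diagonally on $G^n$. Adjoin the operators $e_{ij}$, where $e_{ij}(x)$ has $x_j$ in position $i$ and $1$ elsewhere. The one-variable polynomials on $G^n$ for these operators are exactly the polynomial maps. The ideals of $G^n$ are the subgroups $K^n$, with $K$ an ideal of $G$. So we may apply part (a) to $G^n$.

Suppose that $G^n$ satisfies (C1) and (C2), and let $K/L$ be an abelian chief factor of $G$. Since $(K/L)^n$ is non-cyclic, (C2) gives $n=|K/L|=2$. This factor is central, so (C2) also shows that $|G:K|$ is odd. Groups of odd order are solvable \cite{FT}. Hence if $K\neq G$, then $G$ has an abelian chief factor of odd order, which we have just excluded. Thus $K=G$.

By \cite{FT} again, all chief factors of $G$ now have even order. For any ideals $K,L$, the indices $|K:K\cap L|$ and $|L:K\cap L|$ are coprime by (C1), so one of them is $1$. The ideals therefore form a chain as claimed.

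Conversely, for such a chain (C1) is clear. The only possible non-trivial abelian section of $G^n$ is $(G/G_1)^2$, with $n=|G/G_1|=2$. It satisfies (C2), since $e_{12}+e_{21}$ acts on it with order $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Take $\Omega=\emptyset$. We must show that (C2) and (2) are equivalent. Let $V=K/L$ be a Klein four-group section, and put $C=C(V)=C_G(V)$. Then $G/C$ embeds in $S_3$. If its order is odd, then $R(V)$ is $\FF_2$ or $\FF_4$. So $R(V)$ has a unit of order $2$ exactly when $|G:C|$ is even. It follows that (C2) implies (2).

Conversely, assume (2). It suffices to show that $|G:C|$ is even, for then $|C:K|$ is odd. If not, then $|C:K|\equiv2\pmod4$, so $C/K$ has a characteristic subgroup $N/K$ of index $2$. By Lemma \ref{split}, we have $N/L=V\times O/L$ with $O$ normal in $G$. Then $C/O$ has order $8$ and has a central Klein four-subgroup. It is thus abelian and non-cyclic, contrary to (2).
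\end{proof}

\section{Proof of Theorem \ref{pro thm}}

In this section $\Omega=\emptyset$, and all finite quotients are continuous. A uniform limit of polynomials induces a polynomial on every finite quotient. So (a) implies (b) by Theorem \ref{main thm}, and clearly (c) implies (a).

Assume (b). By (1), there is at most one open normal subgroup of each index. Hence there is a descending sequence $N_1\geq N_2\geq\cdots$ of open normal subgroups forming a base at $1$. By Theorem \ref{op thm}, there are polynomials $f_i$ on $G$ such that $f_i$ is transitive on $G/N_i$ and $f_{i+1}$ agrees with $f_i$ on $G/N_i$. They converge uniformly to an ergodic map, which proves (a).

To prove (c), we control the shape of the lifts. Let $H$ be the closure of $G'$. By (1), the group $G/H$ is procyclic. Choose $b\in G$ whose image generates it. By (2), the odd part of the profinite abelianization of $H$ is also procyclic. Choose $a\in H$ whose image generates this odd part. Put
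\[ f_0(x)=axb\quad\mbox{and}\quad W=\Pol(G)''f_0,\]
where $\Pol(G)''$ is the second derived subgroup of the abstract group $\Pol(G)$.

Let $Q$ be a finite quotient of $G$ with a unique minimal normal subgroup $A$. In the notation of Section \ref{mono sec}, it is of one of the following types.
\begin{enumerate}[(I)]
\item $Q\simeq C_4$, or $A$ has prime order and $C_Q(A)=A$.
\item The hypotheses of Lemma \ref{auto} hold.
\item $A$ is non-abelian, or $A$ is a self-centralizing Klein four-group, or the hypotheses of Lemma \ref{perfect} or Lemma \ref{klein} hold.
\end{enumerate}
Indeed, in the remaining case of Lemma \ref{small}, the $2$-group $Q$ is cyclic by (1), so $Q=C(B)=B\simeq C_4$.

In type (I), every $f\in W$ is transitive on $Q$. To see this, note that $Q$ is metabelian, so $f$ agrees with $f_0$ on $Q$. If $Q$ is cyclic, then the image of $a$ is trivial and that of $b$ generates $Q$. Otherwise $Q$ is a Frobenius group with kernel $A=Q'$ of odd prime order and cyclic complement. The images of $a$ and $b$ generate the kernel and a complement, so Proposition \ref{Z prop} applies.

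\begin{lem}\label{W}
Let $Q$ be any finite quotient of $G$, and let $K$ be normal in $Q$. If $f\in W$ is transitive on $Q/K$, then some element of $W$ is transitive on $Q$ and agrees with $f$ on $Q/K$.
\end{lem}
\begin{proof}
We repeat the induction in Section \ref{proof sec}. The formula in Lemma \ref{glue}(b) preserves the coset $W$. So we may assume that $K=A$ is the unique minimal normal subgroup of $Q$. In types (I) and (II), the polynomial $f$ itself is transitive on $Q$. In type (III), it suffices to find a transitive lift in $\Pol(Q)''f$, since $\Pol(G)''$ maps onto $\Pol(Q)''$.

First let $A$ be non-abelian or a self-centralizing Klein four-group. By Lemma \ref{easy}, there is a transitive lift in $Uf$, where $U$ is the group of polynomials $Q\to A$. In the first case $U$ is perfect by Lemma \ref{nonab}. In the second case $Q/A\simeq S_3$ by (C2) and the minimality of $A$, so some $t\in Q'$ acts on $A$ with order $3$. Then $u\mapsto[u,t]$ is a bijection of $U$, which shows first that $U\leq\Pol(Q)'$ and then that $U\leq\Pol(Q)''$. So $U\leq\Pol(Q)''$ in both cases.

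In the other two cases $|A|=p$. By \eqref{rules}, for each $g\in Q$ the map $v\mapsto(\partial v(g),\gamma(v(g)))$ is a homomorphism from $\Pol(Q)$ to the metabelian group $\FF_p\rtimes\FF_p^\times$. It kills $\Pol(Q)''$, so $\partial f=\partial f_0=\gamma(a)=1$. By Lemma \ref{translation}(b), it remains to find a switch in $\Pol(Q)''$.

In Lemma \ref{perfect}, the maps \eqref{delta} form a perfect group, so they all lie in $\Pol(Q)''$. In Lemma \ref{klein}, the group $Q$ acts irreducibly on $B/A$. So $B$ is quaternion, and some $t\in Q$ acts on $B/A$ with order $3$. With $u$ as in \eqref{u}, put $v=[u,t]\in\Pol(Q)'$. Then $v$ takes values in $B$, and $v(x)\in A$ exactly when $u(x)\in A$. Hence the switch $u^2$ equals $[v,tvt^{-1}]$, which lies in $\Pol(Q)''$.
\end{proof}

Now suppose that $G$ is virtually prosolvable, so that its non-abelian chief factors have bounded order. Then the quotients $Q$ of type (III) have bounded order as well. Indeed, if $A$ is non-abelian, then $Q$ embeds in $\Aut(A)$. In the case of Lemma \ref{perfect}, the group $Q/A$ embeds in $\Aut(B/A)$, and $|A|$ divides $|B/A|$. In the other cases $|Q|\leq48$. Since there is at most one open normal subgroup of each index, all quotients of type (III) factor through a single finite quotient $G/N$.

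By Lemma \ref{W} with $K=Q=G/N$, some $f\in W$ is transitive on $G/N$. We show by induction on $|Q|$ that $f$ is transitive on every finite quotient $Q\neq1$. If $Q$ has two minimal normal subgroups, this follows from (1) and Lemma \ref{glue}(a). If $Q$ is of type (I), it was shown above. If $Q$ is of type (II), it follows from Lemma \ref{auto}. If $Q$ is of type (III), it holds by the choice of $N$. Thus $f$ is an ergodic polynomial, and (c) is proved. \qed

\end{document}
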